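\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
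\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\PS}{\mathbf{P}\mathsf{S}}
\newcommand{\PSh}{\mathsf{P}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\Nf}{\mathrm{N}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Lw}{\mathrm{L}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\gys}{gys}

\begin{document}

\title{The $\bP^1$-motivic Gysin map via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang's theorem that quasismooth closed immersions have Gysin maps in non-$\bA^1$-invariant motivic spectra, and that these maps are symmetric monoidal, normalized, and compatible with composition. The proof works before inverting $\bP^1$. It rests on an idempotent in the group ring of $\Gm$ that splits off the positive weights of any $\Gm$-action. Modulo positive weights, the Morel--Voevodsky purity argument applies to the ordinary deformation space, and no theory of nested blowups is needed.
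\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The category $\MS_S$ of \emph{motivic spectra} of Annala--Hoyois--Iwasa \cite{AHI25} asks for blowup excision instead of $\bA^1$-invariance, so that Hodge, crystalline and prismatic cohomology become representable. The price is the loss of the purity isomorphism $X/(X\setminus Y)=\Th_Y(\N_i)$ of Morel--Voevodsky \cite[\S 3, Theorem 2.23]{MV99} for a closed immersion $i\colon Y\to X$ of smooth schemes. Tang \cite{Tan26} proved that one direction of this isomorphism, the \emph{Gysin map}, survives together with its usual properties. His theorem is the input to Atiyah duality in $\MS_S$ \cite{AHI24}. The purpose of this paper is to give it a simpler proof.

\subsection{The Gysin map}
Fix a derived scheme $S$. In the two theorems below, one may take $\cP_S=\Sm_S$ and let $\cC$ be the Nisnevich version of $\MS_S$. One may also take any motivic setup $\cP$ in the sense of \cite[Definition 2.1]{Tan26} and let $\cC$ be Tang's $\bP^1$-unstable category $\PS(\cP_S)$. All that we use about $\cC$ is listed in Definition \ref{def-target}.

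\begin{theorem}[Construction \ref{con-gysin}; {\cite[Theorem 1.1]{Tan26}}]\label{thm-existence}
    Every quasismooth closed immersion $i\colon Y\to X$ in $\cP_S$ has a canonical Gysin map
    $$\gys(i)\colon X\to\frac{X}{X\setminus Y}\to\Th_Y(\N_i)$$
    in $\cC$, and this map is functorial in excessive maps of closed immersions.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Tan26}}]\label{thm-properties}
    These maps have the following properties.
    \begin{description}
        \item[Symmetric monoidality (Theorem \ref{thm-monoidal})] $\gys$ is a symmetric monoidal natural transformation. Thus $\gys(\prod_{\omega\in\Omega}i^\omega)=\bigotimes_{\omega\in\Omega}\gys(i^\omega)$, coherently in the finite set $\Omega$.
        \item[Normalization (Theorem \ref{thm-normalization})] For a vector bundle $\cE$ on $Y$, the Gysin map of $\bP_Y(\cO)\to\bP_Y(\cE\oplus\cO)$ is the quotient map $\bP_Y(\cE\oplus\cO)\to\Th_Y(\cE)$.
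        \item[Composition (Theorem \ref{thm-composition})] Quasismooth closed immersions $Z\xrightarrow{j}Y\xrightarrow{i}X$ in $\cP_S$ give a canonical commutative square of Gysin maps
        $$\begin{tikzcd}[column sep=large]
            X\ar[r,"\gys(ij)"]\ar[d,"\gys(i)"']&\Th_Z(\N_{ij})\ar[d,"\simeq"]\\
            \Th_Y(\N_i)\ar[r]&\Th_Z(j^*\N_i)\otimes_Z\Th_Z(\N_j).
        \end{tikzcd}$$
        The lower and the right arrows are the Gysin maps of $\Th_Z(j^*\N_i)\to\Th_Y(\N_i)$ and of $\Th_Z(\N_j)\to\Th_Z(\N_{ij})$.
    \end{description}
\end{theorem}

The map constructed here is the same as Tang's (Proposition \ref{prop-tang}). As in \cite{Tan26}, composition is treated for two immersions, and we do not address the higher coherences for longer chains.

\subsection{Purity modulo positive weights}
Most of the work in \cite{Tan26} goes into Theorem \ref{thm-properties}. Symmetric monoidality is proved there by blowing up a lattice of centers, and composition by a threefold blowup of $X\times\bP^1\times\bP^1$. Both need the theory of nested derived blowups built in \cite[Appendix A]{Tan26}. We replace these constructions by the following statement about the usual deformation space $\Df_i\to\bA^1$, with its usual $\Gm$-action.

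\begin{theorem}[Lemma \ref{lem-idempotent}; Propositions \ref{prop-thom}, \ref{prop-purity}]\label{thm-weights}
    Every object $M$ of $\cC$ with a $\Gm$-action splits canonically into a positive part and a nonpositive part $\Lw M$. The inclusion of the special fiber induces an isomorphism
    $$\Th_Y(\N_i)\xrightarrow{\sim}\Lw\left(\frac{\Df_i}{\Df_i\setminus(Y\times\bA^1)}\right).$$
\end{theorem}

The Gysin map is then the inclusion of the fiber over $1$, followed by the projection to the nonpositive part. It is symmetric monoidal because $\Df$ and $\Lw$ are oplax symmetric monoidal. It is normalized because the deformation space of a vector bundle is a product. It is compatible with composition because an equivariant map to a Thom space has to factor through the nonpositive part. In an $\bA^1$-invariant theory all positive parts vanish, and one recovers the construction of Morel--Voevodsky.

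\subsection{Earlier work}
Theorems \ref{thm-existence} and \ref{thm-properties} are due to Tang, as is the observation that blowup excision and $\bP^1$-homotopy suffice for them. Several ingredients of our proof also have precedents. The idea of exploiting the $\Gm$-action on the deformation space in the absence of $\bA^1$-invariance appears in Tang's construction of syntomic cycle classes \cite[\S 5]{Tan24}, through weighted homotopy invariance; see also \cite{Kip26}, and \cite{AHI25} for weighted homotopy invariance in $\MS_S$. Theorem \ref{thm-weights} can be seen as an unoriented motivic form of that idea, and its proof follows the pattern of \cite{MV99}. The Mayer--Vietoris splitting of $\Gm$ is the Bass fundamental theorem of \cite[\S 4]{AHI25}, studied further in \cite{Hoy24}. The retraction in Proposition \ref{prop-thom} also goes back to \cite[\S 4]{AHI25}. Our contribution is to read the Bass splitting as an idempotent of the \emph{ring} $\Gm$. This gives the retraction a universal property, from which the compatibilities follow.

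Two other approaches are available after inverting $\bP^1$. Park proves compatibility with composition for logarithmic Gysin maps \cite[\S 5]{Par26a}, and these can be carried over to $\MS_S$ by his comparison theorem with logarithmic motivic spectra \cite{Par26b}. Zhang \cite[\S 4.8]{Zha26} obtains higher coherences for composition from a six-functor formalism, which builds on \cite{AHI24} and hence on Tang's theorems. For higher coherences in the $\bA^1$-invariant case, see \cite{DFJ26}. We use none of these results. From \cite{Tan26} we take only definitions.

\subsection{Notation and convention}
\begin{enumerate}
    \item Categories are $\infty$-categories, and an equality of maps is a specified homotopy. Schemes are derived, quasicompact and quasiseparated. Products, $\bA^1$, $\bP^1$ and $\Gm$ are taken over $S$.
    \item For $\cE$ finite locally free on $Y$, the scheme $\bP_Y(\cE)$ classifies invertible quotients of $\cE$. We put $\bV_Y(\cE)=\bP_Y(\cE\oplus\cO)\setminus\bP_Y(\cE)$ and write $0_\cE\colon Y\to\bV_Y(\cE)$ for the zero section.
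    \item A closed immersion $i\colon Y\to X$ is \emph{quasismooth} if, locally on $X$, it is a base change of $0\to\bA^n$. Its conormal sheaf is $\N_i$. The blowup $\Bl_YX$ is that of \cite[Theorem 4.1.5]{KR18}. It commutes with base change, is the classical blowup for $0\to\bA^n$, and has exceptional divisor $\bP_Y(\N_i)$.
    \item A $\Gm$-action on a vector bundle has \emph{weight $n$} if it is trivial on the base and $\lambda\cdot v=\lambda^nv$. The line $\bA^1=\bP^1\setminus\infty$ always has weight $1$, so $\bA^1_-=\bP^1\setminus0$ has weight $-1$. Unless stated otherwise, $\bV_Y(\cE)$ has weight $-1$, and $\bP_Y(\cE\oplus\cO)$ has the action that extends this one.
\end{enumerate}

\section{Weights in \texorpdfstring{$\bP^1$}{P1}-unstable motivic spectra}

In this section, we fix the axioms, construct the weight decomposition, and describe Thom spaces in terms of it.

\subsection{Basic definitions}
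Let $\cP_S$ be an essentially small full subcategory of $S$-schemes that is closed under finite products, quasicompact opens, projective bundles, and blowups of quasismooth closed immersions between its objects. This holds for $\Sm_S$, and for every motivic setup.

Let $\cC$ be a stable presentably symmetric monoidal category with a symmetric monoidal functor $\cP_S\to\cC$. We suppress this functor from the notation and write $X/Y$ for cofibers. The image of $\Gm$ is a commutative algebra $R$ in $\cC$. We put $\cC^{\Gm}=\Mod_R(\cC)$ and call its maps \emph{equivariant}. By \cite[Theorem 4.8.4.6]{HA},
$$\cC^{\Gm}=\cC\otimes_{\PSh(\cP_S)}\Mod_{\Gm}(\PSh(\cP_S)),$$
where $\PSh$ denotes presheaves of animas. The cartesian product of presheaves therefore makes $\cC^{\Gm}$ symmetric monoidal: its tensor product is that of $\cC$, with the diagonal action. The functor from $\Gm$-schemes in $\cP_S$ to $\cC^{\Gm}$ is symmetric monoidal. So is the forgetful functor $\cC^{\Gm}\to\cC$, which also preserves and detects colimits.

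\begin{definition}[motivic target]\label{def-target}
    We call $\cC$ a \emph{motivic target} if:
    \begin{enumerate}
        \item[(Z)] $\varnothing$ is sent to $0$, and Zariski Mayer--Vietoris squares are sent to pushouts;
        \item[(B)] blowup squares of quasismooth closed immersions in $\cP_S$ are sent to pushouts;
        \item[(H)] the map $\bA^1/0\to\bP^1/0$ is nullhomotopic in $\cC^{\Gm}$.
    \end{enumerate}
\end{definition}

\begin{proposition}
    The categories $\PS(\cP_S)$ and $\MS_S$ are motivic targets.
\end{proposition}

\begin{proof}
    By definition \cite[Definition 2.6]{Tan26}, $\PS(\cP_S)$ satisfies (Z) and (B), and carries a homotopy between two maps $\bV_T(\cL)\rightrightarrows\bP_T(\cL\oplus\cO)/\bP_T(\cL)$: the inclusion, and the projection followed by the zero section. This homotopy is relative to the zero section, and is natural and $\Sh_\Zar(\cP_S)$-linear in $(T,\cL)\in\Sh_\Zar(\cP_S)_{/\mathrm{B}\Gm}$. Evaluate it on the object $(S,\cO)$, on which $\Gm$ acts. We find that the inclusion $\bA^1\to\bP^1/\infty$ factors equivariantly through $\bA^1\to\one$. This gives (H), because $\bA^1/0=\fib(\bA^1\to\one)$ and $\bP^1/0=\fib(\bP^1\to\one)=\bP^1/\infty$.

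    In $\MS_S$, (Z) holds by definition and (B) is \cite[Proposition 2.2]{AHI25}. The $\bP$-homotopy invariance theorem \cite[Theorem 4.1]{AHI25} says that a section $\sigma$ of $\bV_X(\cE)$ becomes homotopic to zero in $\bP_X(\cE\oplus\cO)$, functorially in $(S,X,\cE,\sigma)$, and by the identity homotopy if $\sigma=0$. Apply it to the tautological section over $X=\bV_T(\cL)$. This gives a nullhomotopy of $\bV_T(\cL)/T\to\bP_T(\cL\oplus\cO)/T$ in $\MS_T$ that is functorial in $(T,\cL)$. In particular we get a nullhomotopy in the limit $\lim_{[n]\in\Delta}\MS_{\Gm^n}$ over the bar construction of $\Gm$. By base change and the projection formula for smooth maps, this limit is $\Mod_R(\MS_S)$ \cite[Theorem 4.7.5.2]{HA}. Hence (H) holds.
\end{proof}

In the rest of the paper, $\cC$ is a motivic target. To prove a property \emph{locally} means to check it on the members of a finite invariant open cover and on their intersections, and to apply (Z).

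\begin{definition}[pairs]
    A \emph{pair} is a quasismooth closed immersion $i\colon Y\to X$ in $\cP_S$. A commutative square from $i'\colon Y'\to X'$ to $i$ is \emph{excessive} if $Y'$ is the set-theoretic preimage of $Y$ and $\N_i|_{Y'}\to\N_{i'}$ is surjective. By Nakayama's lemma, this is equivalent to the surjectivity of the map of ideals $\cI_{Y/X}|_{X'}\to\cI_{Y'/X'}$. Pairs and excessive maps form a category $\Pair$, symmetric monoidal under the product of schemes. Equivariant pairs form $\Pair^{\Gm}$ in the same way. Put
    $$\F(i)=X/(X\setminus Y).$$
\end{definition}

By (Z), $\F(i)$ is unchanged when $X$ is replaced by an open neighborhood of $Y$. Again by (Z), the functors $\F\colon\Pair\to\cC$ and $\F\colon\Pair^{\Gm}\to\cC^{\Gm}$ are symmetric monoidal, since the complement of $Y\times Y'$ is the union of $(X\setminus Y)\times X'$ and $X\times(X'\setminus Y')$. The quotient map $X\to\F(i)$ is a symmetric monoidal transformation.

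\subsection{The weight decomposition}
Put $K=\bA^1/0$, and let $p\colon R\to K$ be induced by $\Gm\subset\bA^1$. The commutative ring $\pi_0R=\pi_0\Map_\cC(\one,R)$ acts naturally on every object of $\cC^{\Gm}$.

\begin{lemma}[the idempotent]\label{lem-idempotent}
    There is a unique idempotent $e\in\pi_0R$ such that $p$ is the projection of $R$ onto its summand $eR$. It acts by zero on $\bP^1$ and on objects with trivial action.
\end{lemma}

\begin{proof}
    By (Z), the square
    $$\begin{tikzcd}
        R\ar[r]\ar[d,"p"']&\bA^1_-\ar[d]\\
        K\ar[r]&\bP^1/0
    \end{tikzcd}$$
    is a pushout of $R$-modules, hence a pullback. Its lower arrow is null by (H). So $p$ has an $R$-linear section $s$ whose composite to $\bA^1_-$ is null. The idempotent $R$-linear endomorphism $sp$ of $R$ is multiplication by an idempotent $e$, and $K=eR$. This $e$ is unique because $1-e$ generates the kernel of $\pi_0(p)$.

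    By the choice of $s$, the algebra map $R\to\bA^1_-$ kills $e$. Thus $e$ acts by zero on $\bA^1_-$. It also acts by zero on trivial actions, as the augmentation $R\to\one$ factors through $\bA^1_-$. Finally, the square shows that $\bP^1/0$ is the cofiber of $(1-e)R\to\bA^1_-$. So $e$ acts by zero on $\bP^1=\one\oplus\bP^1/0$.
\end{proof}

\begin{definition}[weights]
    An object of $\cC^{\Gm}$ is \emph{positive} if $e$ acts on it by $1$, and \emph{nonpositive} if $e$ acts by $0$. Put $\Lw M=(1-e)M$. An \emph{$\Lw$-equivalence} is an equivariant map with positive cofiber, that is, a map inverted by $\Lw$.
\end{definition}

Since $R=eR\times(1-e)R$, the category $\cC^{\Gm}$ is the product of its positive and nonpositive subcategories. In particular, $\Lw$ is left adjoint to the inclusion of the latter. Both subcategories are closed under colimits, shifts, summands, and tensoring with objects with trivial action. The positive one is generated under colimits by the objects $A\otimes K$ with $A\in\cC$.

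\begin{lemma}[retractions]\label{lem-retraction}
    Let $b\colon M_0\to M$ be an $\Lw$-equivalence with $M_0$ nonpositive. Then $b$ has an equivariant retraction $r$, unique up to contractible choice. For every equivariant $f\colon M\to M'$ with $M'$ nonpositive, there is a canonical homotopy $f=fbr$.
\end{lemma}

\begin{proof}
    Restriction along $b$ is an equivalence $\Map(M,M')\to\Map(M_0,M')$ of equivariant mapping animas for every nonpositive $M'$. Taking $M'=M_0$ gives $r$. The maps $f$ and $fbr$ have the same restriction.
\end{proof}

\subsection{Thom spaces}
For $Y\in\cP_S$ and $\cE$ finite locally free on $Y$, the \emph{Thom space} is $\Th_Y(\cE)=\bP_Y(\cE\oplus\cO)/\bP_Y(\cE)$. Collapsing the complement of the zero section gives a natural equivariant map
$$u\colon\Th_Y(\cE)\to\F(0_\cE).$$

\begin{proposition}\label{prop-thom}
    The object $\Th_Y(\cE)$ is nonpositive, and $u$ is an $\Lw$-equivalence. Hence $\Th_Y(\cE)=\Lw\F(0_\cE)$, and $u$ has a unique equivariant retraction $\pi$.
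\end{proposition}

\begin{proof}
    Write $P=\bP_Y(\cE\oplus\cO)$. The action on $Y$ and on $\bP_Y(\cE)$ is trivial. Over small opens $U\subseteq\bP_Y(\cE)$, the projection $\Bl_YP\to\bP_Y(\cE)$ is equivariantly $U\times\bP^1\to U$. So $\Bl_YP$ is nonpositive. By (B), so is $P$, and hence so is $\Th_Y(\cE)$.

    The open $P\setminus Y$ is a line bundle of weight $1$ over $\bP_Y(\cE)$, with zero section $\bP_Y(\cE)$. Therefore $\fib(u)=(P\setminus Y)/\bP_Y(\cE)$ is locally $U\otimes K$, which is positive.
\end{proof}

\begin{remark}[other models of Thom spaces]\label{rem-models}
    Let $P$ be a compactification of $\bV_Z(\cE)$ over $Z$, with boundary divisors $\partial P$. There is a collapse map
    $$c\colon P/\partial P\to P/(P\setminus Z)=\F(0_\cE).$$
    It commutes with maps of compactifications, and $\pi c=\pi u=\id$ for $P=\bP_Z(\cE\oplus\cO)$. Therefore any isomorphism $P/\partial P=\Th_Z(\cE)$ obtained by blowing up and down in the boundary equals $\pi c$. The statement of the composition theorem involves two such models of $\Th_Z(\cE\oplus\cF)$:
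    \begin{align*}
        \Th_Z(\cE)\otimes_Z\Th_Z(\cF)&:=\frac{\Th_{\bP_Z(\cE\oplus\cO)}(\cF)}{\Th_{\bP_Z(\cE)}(\cF)}=\frac{\Th_{\bP_Z(\cF\oplus\cO)}(\cE)}{\Th_{\bP_Z(\cF)}(\cE)},\\
        \Th_{\Th_Z(\cF)}(\cE(-1))&:=\frac{\Th_{\bP_Z(\cF\oplus\cO)}(\cE(-1))}{\Th_{\bP_Z(\cF)}(\cE(-1))}.
    \end{align*}
    Their \emph{standard identifications} with $\Th_Z(\cE\oplus\cF)$, as in \cite[\S 3]{AHI25} and \cite[\S 3.3]{Tan26}, come from (B) and the identities
    \begin{align*}
        \Bl_{\bP(\cE)\times_Z\bP(\cF)}\bigl(\bP(\cE\oplus\cO)\times_Z\bP(\cF\oplus\cO)\bigr)&=\Bl_{\bP(\cE)\sqcup\bP(\cF)}\bP(\cE\oplus\cF\oplus\cO),\\
        \bP_{\bP(\cF\oplus\cO)}(\cE(-1)\oplus\cO)&=\Bl_{\bP(\cE)}\bP(\cE\oplus\cF\oplus\cO).
    \end{align*}
    All we need to know about them is that both equal $\pi c$.
\end{remark}

\section{Construction and properties}

In this section, we prove purity modulo positive weights and deduce Theorems \ref{thm-existence} and \ref{thm-properties} from it.

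\subsection{Construction of the Gysin map}
The \emph{deformation space} of a pair $i\colon Y\to X$ is
$$\Df_i=\Bl_{Y\times0}(X\times\bA^1)\setminus\Bl_{Y\times0}(X\times0)\in\cP_S.$$
We use the following facts from \cite[Theorem 4.1.13]{KR18} and \cite[Introduction and \S 3]{HKR25}. The scheme $\Df_i$ is the Weil restriction of $Y$ along $X\times0\to X\times\bA^1$. That is, for an $\bA^1$-scheme $W$ with zero fiber $W_0$, its points over $\bA^1$ are
\begin{equation}\label{eq-points}
    \Df_i(W)=X(W)\times_{X(W_0)}Y(W_0).
\end{equation}
In particular $\Df_i$ is functorial in all commutative squares and commutes with base change in $X$. It carries a $\Gm$-action and receives an equivariant quasismooth closed immersion $\Df i\colon Y\times\bA^1\to\Df_i$ over $\bA^1$. Over $\Gm$ this is $i\times\Gm$. Over $0$ it is the zero section $\Nf i:=0_{\N_i}$, with weight $-1$. (The sign convention of \cite{HKR25} is the opposite one.) The fibers over $1$ and $0$ give cartesian maps of pairs
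$$i\xrightarrow{\iota_1}\Df i\xleftarrow{\iota_0}\Nf i,$$
and $\iota_0$ is equivariant. We also need three standard properties, which are checked in Appendix \ref{appendix}.

\begin{lemma}\label{lem-deformation}
    \leavevmode
    \begin{enumerate}
        \item\label{def-normal} The normal bundle of $\Df i$ is $\bV_Y(\N_i)\times\bA^1$, naturally in all commutative squares.
        \item\label{def-linear} We have $\Df0_\cE=0_\cE\times\bA^1$, naturally in $(Y,\cE)$.
        \item\label{def-chain} For pairs $Z\xrightarrow{j}Y\xrightarrow{i}X$, the map $\Df_j\to\Df_{ij}$ is a quasismooth closed immersion.
    \end{enumerate}
    The identifications in (\ref{def-normal}) and (\ref{def-linear}) are equivariant and restrict to the identity over $0$ and over $1$.
\end{lemma}

If $i'\to i$ is excessive, so is $\Df i'\to\Df i$. Indeed, the condition on underlying sets can be checked over $\Gm$ and over $0$, and the condition on conormal sheaves follows from (\ref{def-normal}). So $\Df$ and $\Nf$ are functors $\Pair\to\Pair^{\Gm}$.

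\begin{proposition}[purity modulo positive weights]\label{prop-purity}
    For every pair $i\colon Y\to X$, the map $\iota_0\colon\F(\Nf i)\to\F(\Df i)$ is an $\Lw$-equivalence.
\end{proposition}

\begin{proof}
    Let $B=\Bl_{Y\times0}(X\times\bA^1)$, with exceptional divisor $E=\bP_Y(\N_i\oplus\cO)$. Let $B^\circ\subseteq B$ be the complement of the strict transform $Y\times\bA^1$, and let $E^\circ=E\cap B^\circ=E\setminus Y$. By (Z), $\iota_0$ is the map $E/E^\circ\to B/B^\circ$. It therefore has the same cofiber as the second map in
    $$\frac{\Bl_YX}{\bP_Y(\N_i)}\to\frac{B^\circ}{E^\circ}\to\frac{B}{E}.$$
    By (B), the composite is $(X\times0)/(Y\times0)\to(X\times\bA^1)/(Y\times0)$, whose cofiber $X\otimes K$ is positive. So it suffices to show that the first map is an $\Lw$-equivalence. We saw in Proposition \ref{prop-thom} that $E^\circ/\bP_Y(\N_i)$ is positive. For the same reason $B^\circ/\Bl_YX$ is positive, once we know that $\Bl_YX\to B^\circ$ is, locally on $X$, the zero section of a line bundle of weight $1$.

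    By base change it is enough to see this for $0\to\bA^n$. A point of $B$ is then a line in $\bA^n\times\bA^1$ with a point on it. It lies in $B^\circ$ when the line is the graph of a linear form $\varphi$ on a line $\ell\subseteq\bA^n$. Thus $B^\circ=\{(x\in\ell,\ \varphi\in\ell^\vee)\}$ is a line bundle over $\Bl_0\bA^n=\{(x\in\ell)\}$, the latter is embedded as the locus $\varphi=0$, and $\Gm$ scales $\varphi$ with weight $1$.
\end{proof}

\begin{construction}[Gysin map]\label{con-gysin}
    For a pair $i\colon Y\to X$, Propositions \ref{prop-thom} and \ref{prop-purity} give a diagram
    \begin{equation}\label{eq-gysin}
        X\to\F(i)\xrightarrow{\iota_1}\F(\Df i)\to\Lw\F(\Df i)\xleftarrow[\sim]{\iota_0}\Lw\F(\Nf i)=\Th_Y(\N_i)
    \end{equation}
    in $\cC$. The \emph{Gysin map} $\gys(i)$ is the composite, starting from either $X$ or $\F(i)$. Equivalently, $\gys(i)=r_i\iota_1$, where $r_i\colon\F(\Df i)\to\Th_Y(\N_i)$ is the unique equivariant retraction of $\iota_0u$. Every arrow in \eqref{eq-gysin} is a natural transformation of functors on $\Pair$. This proves Theorem \ref{thm-existence}.
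\end{construction}

\begin{remark}[linearity]\label{rem-linear}
    For $W\in\cP_S$ we have $\Df(W\times i)=W\times\Df i$, and $\Lw$ is $\cC$-linear. So \eqref{eq-gysin} is a diagram of $\cP_S$-linear functors and transformations. An equivariant pair is a $\Gm$-module in the $\cP_S$-linear category $\Pair$. Hence the Gysin map of an equivariant pair is equivariant, for the action on $\Th_Y(\N_i)$ induced by the given action on the pair.
\end{remark}

\subsection{Symmetric monoidality}
We first deduce from purity that weights behave as expected under tensor products.

\begin{lemma}\label{lem-tensor}
    \leavevmode
    \begin{enumerate}
        \item\label{tensor-positive} Tensoring with $\F(0_\cE)$ or with $\Th_Y(\cE)$ preserves positive objects, and hence $\Lw$-equivalences.
        \item\label{tensor-nonpositive} A tensor product of nonpositive objects is nonpositive.
    \end{enumerate}
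\end{lemma}

\begin{proof}
    (\ref{tensor-positive}) By Lemma \ref{lem-deformation}(\ref{def-linear}), Proposition \ref{prop-purity} for the pair $0_\cE$ says that $\F(0_\cE)\otimes K$ is positive. This suffices, because the $A\otimes K$ generate the positive objects and $\Th_Y(\cE)$ is a summand of $\F(0_\cE)$.

    (\ref{tensor-nonpositive}) For a cocharacter $\lambda\in\ZZ^2$ of $\Gm^2$, let $e_\lambda\in\pi_0(R\otimes R)$ be the image of $e$ under $\lambda$. Let $a,b$ be the standard basis. On a tensor product $M\otimes M'$, the idempotents $e_a$, $e_b$ and $e_{a+b}$ are those of the first, the second and the diagonal action. So we have to prove
    \begin{equation}\label{eq-cone}
        (1-e_a)(1-e_b)e_{a+b}=0.
    \end{equation}
    Put $\varepsilon=(1-e_{-a})(1-e_{a+b})$, and consider the cofiber sequence of $R\otimes R$-modules
    $$R\otimes K\to\bA^1_-\otimes K\to(\bA^1_-/\Gm)\otimes K.$$
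    On the last term $e_{a+b}=1$ by (\ref{tensor-positive}), as $\bA^1_-/\Gm=\F(0_\cO)$. The middle term is the sum of $\one\otimes K$, on which $e_{a+b}=1$, and $(\bA^1_-/\infty)\otimes K$, on which $e_{-a}=1$. So $\varepsilon$ kills both terms, and hence it kills $R\otimes K=e_b(R\otimes R)$. This means that $\varepsilon e_b=0$. The automorphism of $\Gm^2$ that takes the basis $(-a,a+b)$ to $(a,b)$ takes $b$ to $a+b$, and turns this identity into \eqref{eq-cone}.
\end{proof}

\begin{theorem}[symmetric monoidality]\label{thm-monoidal}
    The functor $i\mapsto\Lw\F(\Nf i)=\Th_Y(\N_i)$ on $\Pair$ is canonically symmetric monoidal, and $\gys$ is a symmetric monoidal natural transformation.
\end{theorem}

\begin{proof}
    A functor between categories with finite products is oplax symmetric monoidal in a unique way, and so is every natural transformation between such functors \cite[\S 2.4.3]{HA}. Apply this to $\Df$, $\Nf$, $\iota_0$ and $\iota_1$, on the categories of pairs and of equivariant pairs with \emph{all} commutative squares as maps. The structure maps of $\Nf$ are isomorphisms. By \eqref{eq-points}, the structure map $\Df(\prod_\omega i^\omega)\to\prod_\omega\Df i^\omega$ is the base change of the diagonal $\bA^1\to(\bA^1)^\Omega$, so it is excessive. These structures therefore restrict to $\Pair$ and $\Pair^{\Gm}$.

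    By Lemmas \ref{lem-idempotent} and \ref{lem-tensor}(\ref{tensor-nonpositive}), the nonpositive objects form a symmetric monoidal subcategory of $\cC^{\Gm}$. So the left adjoint $\Lw$ and the unit $\id\to\Lw$ are oplax symmetric monoidal, by \cite[Corollary 7.3.2.7]{HA} applied to the opposite categories. Thus \eqref{eq-gysin} is a diagram of oplax symmetric monoidal functors $\Pair\to\cC$.

    It remains to see that the structure maps of $\Lw\F\Nf$ are isomorphisms. For the unit this says $\Lw\one=\one$. For two factors it says that
    $$\pi\otimes\pi=(\pi\otimes\id)(\id\otimes\pi)\colon\F(0_\cE)\otimes\F(0_{\cE'})\to\Th_Y(\cE)\otimes\Th_{Y'}(\cE')$$
    is an $\Lw$-equivalence, which follows from Lemma \ref{lem-tensor}(\ref{tensor-positive}).
\end{proof}

\begin{remark}[comparing monoidal structures]
    The symmetric monoidal structure just obtained on Thom spaces is the one of \cite[\S 3]{AHI25}. The latter is defined by applying $P\mapsto P/\partial P$ to diagrams of compactifications of $\bV(\bigoplus_\omega\cE^\omega)$. The collapse map of Remark \ref{rem-models} is natural and symmetric monoidal in the compactification, so $u$ is symmetric monoidal for that structure. The map $\pi$ is symmetric monoidal for ours, being the unit of $\Lw$. Hence $\pi u=\id$ is a symmetric monoidal isomorphism between the two.
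\end{remark}

\subsection{Normalization}

\begin{theorem}[normalization]\label{thm-normalization}
    Naturally in $(Y,\cE)$, the map $\gys(0_\cE)\colon\F(0_\cE)\to\Th_Y(\cE)$ is the retraction $\pi$ of $u$. Consequently the Gysin map of $\bP_Y(\cO)\to\bP_Y(\cE\oplus\cO)$ is the quotient map $\bP_Y(\cE\oplus\cO)\to\Th_Y(\cE)$.
\end{theorem}

\begin{proof}
    By Lemma \ref{lem-deformation}(\ref{def-linear}), the projection $\rho\colon\Df0_\cE=0_\cE\times\bA^1\to0_\cE$ is equivariant, and $\rho\iota_0=\rho\iota_1=\id$. So $\pi\rho$ is an equivariant retraction of $\iota_0u$, and $\gys(0_\cE)=\pi\rho\iota_1=\pi$. By naturality for the open immersion $\bV_Y(\cE)\to\bP_Y(\cE\oplus\cO)$, the second Gysin map is the quotient map followed by $\pi u=\id$.
\end{proof}

\subsection{Composition}
Let $\tau=(Z\xrightarrow{j}Y\xrightarrow{i}X)$ be a chain of two pairs. Write its conormal sequence $0\to j^*\N_i\to\N_{ij}\to\N_j\to0$ as
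$$0\to\cE\to\cG\to\cF\to0,$$
and put $T=\Th_Z(\cE)\otimes_Z\Th_Z(\cF)$ and $T'=\Th_{\Th_Z(\cF)}(\cE(-1))$. The two unlabeled Gysin maps of Theorem \ref{thm-properties} are the following.
\begin{enumerate}
    \item The map $g_j\colon\Th_Y(\N_i)\to T$ is the Gysin map of $\bP_Z(\cE\oplus\cO)\to\bP_Y(\N_i\oplus\cO)$ modulo that of $\bP_Z(\cE)\to\bP_Y(\N_i)$.
    \item The map $g_i\colon\Th_Z(\cG)\to T'$ is the Gysin map of $\bP_Z(\cF\oplus\cO)\to\bP_Z(\cG\oplus\cO)$ modulo that of $\bP_Z(\cF)\to\bP_Z(\cG)$. Both have conormal sheaf $\cE(-1)$.
\end{enumerate}
Let $\sigma\colon T'=\Th_Z(\cE\oplus\cF)=T$ be given by the standard identifications of Remark \ref{rem-models}.

\begin{theorem}[composition]\label{thm-composition}
    There is a canonical homotopy
    $$g_j\circ\gys(i)=\sigma g_i\circ\gys(ij)\colon X\to T,$$
    and $g_i$ is an isomorphism.
\end{theorem}

\begin{proof}
    Put $A(\tau)=\Th_Y(\N_i)/\Th_{Y\setminus Z}(\N_i)$ and $T(\tau)=T$. The left-hand side factors as
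    $$X\to\F(ij)\xrightarrow{\alpha_\tau}A(\tau)\xrightarrow{\beta_\tau}T(\tau).$$
    Here $\alpha_\tau$ is $\gys(i)$ modulo its restriction to $X\setminus Z$. The map $\beta_\tau$ is defined like $g_j$, with the two Gysin maps starting from $\F$. Both $\alpha$ and $\beta$ are natural in cartesian maps of chains. By Remark \ref{rem-linear}, both are equivariant when the chain is.

    \emph{Step 1: deformation to the linear case.} By Lemma \ref{lem-deformation}(\ref{def-chain}), we have an equivariant chain
    $$\tilde\tau=(Z\times\bA^1\to\Df_j\to\Df_{ij}).$$
    Its fiber over $1$ is $\tau$, and its fiber over $0$ is $\tau_0=(Z\to\bV_Z(\cF)\to\bV_Z(\cG))$. Write $\alpha_0,\beta_0$ for the maps attached to $\tau_0$. By Lemma \ref{lem-deformation}(\ref{def-normal}), the conormal sequence of $\tilde\tau$ is pulled back from that of $\tau$. So $T(\tilde\tau)=T\otimes\bA^1$, where $\Gm$ acts on both factors of $T$ with weight $-1$. The projection $\rho\colon T(\tilde\tau)\to T$ is equivariant and is the identity on both fibers. Moreover $T$ is nonpositive, by Proposition \ref{prop-thom} and Lemma \ref{lem-tensor}(\ref{tensor-nonpositive}) applied locally on $Z$.

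    Lemma \ref{lem-retraction} thus applies to $\varphi=\rho\beta_{\tilde\tau}\alpha_{\tilde\tau}\colon\F(\Df(ij))\to T$, and gives $\varphi=\varphi\iota_0u\,r_{ij}$. Restricting along $\iota_1$, we obtain
    $$\beta_\tau\alpha_\tau=\gamma\circ\gys(ij),\qquad\text{where }\gamma=\beta_0\alpha_0u\colon\Th_Z(\cG)\to T.$$

    \emph{Step 2: $\gamma=\sigma g_i$.} We have $A(\tau_0)=\Th_{\bV(\cF)}(\cE)/\Th_{\bV(\cF)\setminus Z}(\cE)$. Collapsing the parts of $T'$ and of $T$ that lie over $\bP_Z(\cF\oplus\cO)\setminus Z$, and then the whole complement of $Z$, gives equivariant maps
    $$T'\xrightarrow{a}A(\tau_0)\xleftarrow{b}T,\qquad q\colon A(\tau_0)\to\F(0_{\cE\oplus\cF}).$$
    The composites $qa$ and $qb$ are the collapse maps of Remark \ref{rem-models}, so $\sigma=(\pi qb)^{-1}\pi qa$. Naturality of the Gysin map gives $\alpha_0u=ag_i$. Theorem \ref{thm-normalization}, for the bundle $\cF$ over $\bP_Z(\cE\oplus\cO)$ and over $\bP_Z(\cE)$, gives $\beta_0b=\id$.

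    Locally on $Z$, the map $b$ is the tensor product of a Thom space with a map $u$, so it is an $\Lw$-equivalence by Lemma \ref{lem-tensor}(\ref{tensor-positive}). Let $r$ be its equivariant retraction. Lemma \ref{lem-retraction} gives $\beta_0=\beta_0br=r$ and $\pi q=\pi qbr$. Hence $\sigma=ra=\beta_0a$, and $\gamma=\beta_0ag_i=\sigma g_i$. This completes the construction of the homotopy.

    \emph{Step 3: $\gamma$ is an isomorphism.} This is local on $Z$, so assume $\cG=\cE\oplus\cF$. Then $\bV_Z(\cF)\to\bV_Z(\cG)$ is the zero section of the bundle $\cE$ over $\bV_Z(\cF)$. Theorem \ref{thm-normalization}, over $\bV_Z(\cF)$ and over $\bV_Z(\cF)\setminus Z$, gives $\alpha_0q=\id$. Also $\beta_0\alpha_0=\gamma\pi$ by Lemma \ref{lem-retraction}. Therefore $\gamma\circ\pi qb=\beta_0\alpha_0qb=\id$, and $\pi qb$ is an isomorphism.
\end{proof}

\section{Comparisons}

Theorems \ref{thm-existence} and \ref{thm-properties} are now proved. In this section, we check that the map they concern is the one already in use.

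\begin{proposition}[comparison with Tang's map]\label{prop-tang}
    In $\PS(\cP_S)$ and in $\MS_S$, Construction \ref{con-gysin} agrees with \cite[Construction 3.1]{Tan26}, naturally in the pair.
\end{proposition}

\begin{proof}
    Put $Q=\Bl_{Y\times0}(X\times\bP^1)/\Bl_YX$, and define $Q^\circ$ in the same way with $\bA^1$ in place of $\bP^1$. By (B), there is an equivariant map of cofiber sequences
    $$\begin{tikzcd}
        \Th_Y(\N_i)\ar[r,"b"]\ar[d,equal]&Q^\circ\ar[r]\ar[d]&X\otimes K\ar[d]\\
        \Th_Y(\N_i)\ar[r]&Q\ar[r]&X\otimes\bP^1/0.
    \end{tikzcd}$$
    The given equivariant nullhomotopy of $K\to\bP^1/0$ lifts $Q^\circ\to Q$ to an equivariant retraction of $b$. Tang's map is by definition the restriction of this lift to $X\times1$. Ours is the restriction to $X\times1$ of $Q^\circ\to\F(\Df i)\xrightarrow{r_i}\Th_Y(\N_i)$, which is another equivariant retraction of $b$. The upper row shows that $b$ is an $\Lw$-equivalence, so the two retractions agree by Lemma \ref{lem-retraction}.
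\end{proof}

\begin{remark}[changing the target]
    The idempotent $e$ does not depend on the choice of a nullhomotopy in (H), and so neither does the Gysin map. By its uniqueness, $e$ is preserved by every colimit-preserving symmetric monoidal functor between motivic targets under $\cP_S$. Such a functor therefore preserves the Gysin maps and the homotopies of Theorem \ref{thm-properties}. In particular, those in $\MS_S$ are the images of those in $\PS(\Sm_S)$, as in \cite[Theorem 1.5]{Tan26}.
\end{remark}

\appendix

\section{The deformation space in derived algebraic geometry}\label{appendix}

In this appendix, we derive Lemma \ref{lem-deformation} from the functor of points \eqref{eq-points}. Let $t$ be the coordinate of $\bA^1$.

\begin{proof}[Proof of Lemma \ref{lem-deformation}]
    (\ref{def-normal}) Let $W$ be an affine scheme over $Y\times\bA^1$, and let $\cM$ be a connective $\cO_W$-module. Evaluate \eqref{eq-points} on the trivial square-zero extension of $W$ by $\cM$. This shows that the relative derivations of $\Df i$ with values in $\cM$ are
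    $$\fib\bigl(\Map(\N_i[1]|_W,\cM)\to\Map(\N_i[1]|_W,\cM/t)\bigr)=\Map(\N_i[1]|_W,(t)\otimes\cM),$$
    where $(t)$ is the invertible ideal of $0\in\bA^1$. Hence $\N_{\Df i}=\N_i\boxtimes(t)^{-1}$, equivariantly and naturally in all commutative squares. Trivializing $(t)^{-1}$ by $t^{-1}$ gives the claim. This identification takes a local equation $f$ of $Y$ to $f/t$. So it is the identity over $1$. It is also the identity over $0$, where the $f/t$ are the linear coordinates of the special fiber $\bV_Y(\N_i)$.

    (\ref{def-linear}) The map $\bV_Y(\cE)\times\bA^1\to\bV_Y(\cE)$, $(v,t)\mapsto tv$, is $\Gm$-invariant, and on the zero fiber it factors canonically through $Y$. By \eqref{eq-points} it defines a natural equivariant map $\bV_Y(\cE)\times\bA^1\to\Df_{0_\cE}$ under $Y\times\bA^1$. For a linear function $f$, this map pulls $f/t$ back to $f$, so it is the identity over $0$ and over $1$. Locally on $Y$ it is a base change of the standard $t$-chart of $\Bl_0(\bA^n\times\bA^1)$, so it is an isomorphism.

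    (\ref{def-chain}) Locally on $X$, choose $m$ equations for $Y$ in $X$, and lift to $X$ a set of $n$ equations for $Z$ in $Y$. This exhibits the chain as a base change of $0\to\bA^n\to\bA^{m+n}$. By (\ref{def-linear}), $\Df_j\to\Df_{ij}$ is then a base change of the linear inclusion $\bA^n\times\bA^1\to\bA^{m+n}\times\bA^1$.
\end{proof}

\end{document}
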